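\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of remainder estimates for the\\ van der Waals interaction energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distant neutral atoms attract each other with an energy proportional to the inverse
sixth power of their distance. Anapolitanos \cite{A} proved this law for spinless
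Fermions, with a remainder whose dependence on the number of atoms is explicit. We give a
short variational proof of his theorem. It uses one localization, an elementary form
inequality for a single atom, and the completion of a square. The argument also gives
somewhat more. For $N$ electrons, the required separation drops from order $N^{4/3}$ to
order $N^{2/3}$, and the remainder is bounded by the sum of the inverse seventh powers of
the distances alone.
\end{abstract}

\section{Introduction}

A neutral, spherically symmetric atom creates no average field outside its electron
cloud. Two such atoms nevertheless attract each other because, as London \cite{Lo}
explained, their fluctuating dipoles become correlated. This paper concerns the accuracy
of London's formula when many atoms are present.

Place $M\ge2$ nuclei with atomic numbers $Z_1,\dots,Z_M\in\mathbb N$ at distinct points
$y_1,\dots,y_M\in\R^3$, and put
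\[
N=\sum_j Z_j,\qquad Z=\max_j Z_j,\qquad r_{ij}=|y_i-y_j|,\qquad R=\min_{i<j}r_{ij}.
\]
The Born-Oppenheimer Hamiltonian of $N$ spinless electrons is
\begin{equation}
H=\sum_{k=1}^N\Big(-\Delta_{x_k}-\sum_{j=1}^M\frac{Z_j}{|x_k-y_j|}\Big)
+\sum_{k<l}\frac1{|x_k-x_l|}+\sum_{i<j}\frac{Z_iZ_j}{r_{ij}} .
\end{equation}
We have set the elementary charge equal to $1$, which can always be achieved by a
dilation. Let $E(y)$ be the bottom of the spectrum of $H$ on $\bigwedge^N L^2(\R^3)$.
For an integer $m\le Z_j$, the ion of charge $m$ formed by the $j$-th nucleus is
described by
\[
H_{j,m}=\sum_{k=1}^{Z_j-m}\Big(-\Delta_{z_k}-\frac{Z_j}{|z_k|}\Big)
+\sum_{k<l}\frac1{|z_k-z_l|}\qquad\text{on }\ \textstyle\bigwedge^{Z_j-m}L^2(\R^3).
\]
We write $E_{j,m}=\inf\sigma(H_{j,m})$, with $E_{j,Z_j}=0$, and $E_j=E_{j,0}$. The
quantity to be computed is the interaction energy
\[
W(y)=E(y)-E(\infty),\qquad E(\infty)=\sum_jE_j .
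\]

The hypotheses, and their names, are those of \cite{A}.
\begin{itemize}
\item[(E)] $E_{i,m}+E_{j,-n}<E_{i,m+l}+E_{j,-n-l}$ for all $i\ne j$ and all integers
$m,n\ge0$, $l\ge1$ with $m+l\le Z_i$.
\item[(E')] $\sum_jE_j<\sum_jE_{j,n_j}$ for all nonzero $(n_1,\dots,n_M)\in\mathbb Z^M$
with $n_j\le Z_j$ and $\sum_jn_j=0$.
\item[(D)] For every $j$, the eigenvalue $E_j$ of $H_{j,0}$ is simple.
\end{itemize}
Property (E) implies (E'). Indeed, if $n_i>0>n_j$, then by (E) the sum of the energies
strictly decreases when $(n_i,n_j)$ is replaced by $(n_i-1,n_j+1)$, and finitely many
such steps lead to the zero vector.

Assume (D). Let $\phi_j$ be the normalized ground state of $H_{j,0}$ and let
$K_j=H_{j,0}-E_j$. For a unit vector $v\in\R^3$ set
\begin{gather}
f_{ij,v}=\sum_{k=1}^{Z_i}\sum_{l=1}^{Z_j}
\big(z_k\cdot z_l'-3(z_k\cdot v)(z_l'\cdot v)\big),\notag\\
\label{sigma}
\sigma_{ij}=\big\lan f_{ij,v}\,\phi_i\otimes\phi_j,\;
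(K_i+K_j)^{-1}f_{ij,v}\,\phi_i\otimes\phi_j\big\ran .
\end{gather}
Here $z$ and $z'$ are the variables of the two atoms, and the inverse is taken on the
orthogonal complement of $\phi_i\otimes\phi_j$. We check in Section \ref{sec:atoms} that
$\sigma_{ij}$ is well defined, positive and independent of $v$. The van der Waals-London
law says that $W(y)$ is asymptotic to $-\sum_{i<j}\sigma_{ij}r_{ij}^{-6}$.

Morgan and Simon \cite{MS} proved that the energy of two atoms has an asymptotic
expansion in $1/R$. Lieb and Thirring \cite{LT} proved an attractive upper bound of order
$R^{-6}$ in great generality. Anapolitanos and Sigal \cite{AS} established the law for
any fixed number of atoms by means of the Feshbach map. With the same method,
Anapolitanos \cite[Theorem 1.4]{A} showed that under (D) and either (E) or (E'),
\begin{equation}\label{old}
\Big|W(y)+\sum_{i<j}\frac{\sigma_{ij}}{r_{ij}^6}\Big|
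\le C\Big(\sum_{i<j}\frac1{r_{ij}^7}+\frac{M^4}{R^9}\big(1+N^Ze^{-cR}\big)\Big)
\qquad\text{if }R\ge CN^{4/3},
\end{equation}
with constants depending only on $Z$. Derivatives of $W$ for two atoms were later treated
in \cite{ALR}, again through the Feshbach map. Barbaroux, Hartig, Hundertmark and
Vugalter \cite{BHHV} gave a variational proof of the law which covers spin,
pseudo-relativistic kinetic energy and higher order terms. They dilate a fixed
configuration of nuclei, so their result does not contain \eqref{old}.

Our purpose is to give a simple proof of \eqref{old}, in the following stronger form.

\begin{theorem}\label{thm:main}
Assume (D), and assume (E) or (E'). There are $C_1,C_2>0$, depending only on $Z$, such
that $R\ge C_1N^{2/3}$ implies
\begin{equation}\label{main}
\Big|W(y)+\sum_{i<j}\frac{\sigma_{ij}}{r_{ij}^6}\Big|\le C_2\sum_{i<j}\frac1{r_{ij}^7}.
\end{equation}
\end{theorem}

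The upper bound in \eqref{main} needs fewer hypotheses. We state it in a form which also
contains the second result of that paper, \cite[Theorem 1.5]{A}.

\begin{theorem}\label{thm:upper}
Assume (D). There are $C_3,C_4>0$, depending only on $Z$, such that $R\ge C_3M^{1/3}$
implies
\[
W(y)\le-\sum_{i<j}\frac{\sigma_{ij}}{r_{ij}^6}
+C_4\Big(\sum_{i<j}\frac1{r_{ij}^7}+\frac{M^3}{R^9}\Big).
\]
If also $R\ge N^{2/3}$, the term $M^3/R^9$ may be omitted.
\end{theorem}

\paragraph{Brief sketch of the proof.}
We localize each electron separately, either near one nucleus or away from all of them.
Regions in which some atom is not neutral have energy above $E(\infty)$ and can be
discarded. In any other region, $H-E(\infty)$ coincides with $K+V$, where $K=\sum_jK_j$
and $V$ is a truncated, bounded interaction. We truncate the potential and leave the
atomic ground states untouched, so the algebra of second order perturbation theory holds
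exactly. The one-atom inequality \eqref{key} shows that both $|V|$ and the localization
error are bounded by a small multiple of $K$ plus a small constant. The lower bound then
follows by completing a square, and the upper bound by testing with the first order
perturbed state.

In particular, we need no Feshbach map, no spectral information on $H$ itself, and no
induction on the number of electrons. Nor do we need the decay of the first order
correction to the ground state, which is proved with boosted Hamiltonians in \cite{A} and
is also a separate step in \cite{BHHV}.

\begin{remark}[Origin of the ingredients]
The use of Newton's theorem and of disjointly supported cutoffs comes from \cite{AS,A}.
The length $R^{3/4}$ and, up to the truncation, the test function are those of \cite{A}.
So is the idea that the energy of a system of ions grows linearly with the transferred
charge, as one sees by splitting it into neutral subsystems, and that this growth
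outweighs the Coulomb attraction. Obtaining the lower bound by minimizing in each
localization region is the strategy of \cite{BHHV}; geometric methods entered the subject
in \cite{MS}. Localization by products of one-particle cutoffs is standard, see for
instance \cite{Le}. The reordering argument in Lemma \ref{lem:ions} is the usual proof of
Lambert's bound on minimal zero-sum sequences \cite{La}; see also \cite{Si}.
\end{remark}

Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:reform} we
derive Theorem \ref{thm:main} from Theorem \ref{thm:upper}, two lemmas and a proposition.
The lemmas are proved in Section \ref{sec:lemmas}, Theorem \ref{thm:upper} in Section
\ref{sec:upper}, and the proposition in Section \ref{sec:ions}.

\paragraph{Notation.}
\begin{itemize}
\item The letters $C,c$ stand for positive constants depending only on $Z$. We write
$A\ls B$ for $A\le CB$, and $A=O(B)$ for $|A|\ls B$. Since only finitely many atomic
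numbers are at most $Z$, constants attached to one or two atoms are of this kind.
\item Inequalities between operators are meant in the sense of quadratic forms.
\item Throughout, (D) is assumed and $R$ is larger than a suitable constant depending on
$Z$. We set
\[
\rho=R^{3/4}\le\frac R4,\qquad \eps=R^{-3/2}\ln R,\qquad
S=\sum_{i<j}r_{ij}^{-7}\ge R^{-7}.
\]
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the atomic Hamiltonians}\label{sec:atoms}

The only results of many-body spectral theory that we use concern a single nucleus. They
are the HVZ theorem, Zhislin's theorem \cite{Zh,ZS} and the Combes-Thomas bound
\cite{CT}; see also the review \cite{HS}.

\begin{theorem}\label{thm:known}
For $0\le m<Z_j$ one has $E_{j,m}<E_{j,m+1}=\inf\sigma_{\rm ess}(H_{j,m})$. Moreover,
$e^{c|z|}\phi_j\in L^2$ for some $c>0$.
\end{theorem}

Let $P_j$ be the orthogonal projection onto $\phi_j$. By Theorem \ref{thm:known} and (D),
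there is $g>0$, depending only on $Z$, with
\begin{equation}\label{gap}
K_j\ge g(1-P_j).
\end{equation}
A simultaneous rotation of the electrons commutes with $K_j$, so by (D) it multiplies
$\phi_j$ by a phase. Hence $|\phi_j|^2$ is rotation invariant and
$\int z_k|\phi_j|^2=0$. Therefore $f_{ij,v}\,\phi_i\otimes\phi_j$ is orthogonal to
$\phi_i\otimes\phi_j$. It is nonzero, because $f_{ij,v}\ne0$ almost everywhere. Thus
\eqref{sigma} defines a positive number, and rotating both atoms shows that this number
does not depend on $v$. It is the constant of \cite{A}, since the resolvent used there
agrees with $(K_i+K_j)^{-1}$ on this vector.

\subsection{Sums over the nuclei}

Fix $i$ and list the other nuclei by increasing distance from $y_i$. If the $m$-th one is
at distance $r$, then $m$ disjoint balls of radius $R/2$ fit into a ball of radius
$3r/2$. So $r\ge m^{1/3}R/3$, and summation over $m$ gives
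\begin{equation}\label{packing}
\sum_{j:\,j\ne i}\frac1{r_{ij}}\ls\frac{M^{2/3}}R,\qquad
\sum_{j:\,j\ne i}\frac1{r_{ij}^3}\ls\frac{\ln M}{R^3},\qquad
\sum_{j:\,j\ne i}\frac1{r_{ij}^6}\ls\frac1{R^6}.
\end{equation}

\subsection{Decompositions and localization}

Choose a smooth $\theta:\R^3\to[0,\pi/2]$ with $\theta(z)=0$ for $|z|\le\rho/2$,
$\theta(z)=\pi/2$ for $|z|\ge\rho$, and $|\nabla\theta|\ls1/\rho$. Define
\[
\chi_j(x)=\cos\theta(x-y_j)\quad(1\le j\le M),\qquad
\chi_0(x)=\prod_{j=1}^M\sin\theta(x-y_j).
\]
The balls $|x-y_j|\le\rho$ are disjoint. Hence $\sum_{j=0}^M\chi_j^2=1$ and
$\sum_{j=0}^M|\nabla\chi_j(x)|^2=\sum_{j=1}^M|\nabla\theta(x-y_j)|^2$.

A \emph{decomposition} is an ordered partition $a=(A_0,A_1,\dots,A_M)$ of
$\{1,\dots,N\}$ into possibly empty clusters. Its \emph{charges} are $n_j=Z_j-|A_j|$,
$1\le j\le M$; they satisfy $\sum_jn_j=|A_0|\ge0$. Let $F=\{j\ge1:n_j=0\}$ label the
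neutral clusters. We call $a$ \emph{atomic} if all its charges vanish, in which case
$A_0$ is empty. The functions
\[
J_a(x)=\prod_{j=0}^M\prod_{k\in A_j}\chi_j(x_k)
\]
satisfy $\sum_aJ_a^2=1$ and
\begin{equation}\label{Lambda}
\Lambda:=\sum_a|\nabla J_a|^2=\sum_{k=1}^N\sum_{j=1}^M|\nabla\theta(x_k-y_j)|^2
\ls\frac N{R^{3/2}}.
\end{equation}
For $\psi\in H^1(\R^{3N})$, the product rule gives the IMS formula (see \cite{CFKS})
\begin{equation}\label{IMS}
\lan\psi,(H-E(\infty))\psi\ran=\sum_a\lan J_a\psi,(H-E(\infty)-\Lambda)J_a\psi\ran .
\end{equation}
Let $\cH_a\subset L^2(\R^{3N})$ be the space of functions that are antisymmetric within
each cluster of $a$. If $\psi$ is antisymmetric, then $J_a\psi\in\cH_a$.

\section{Reformulation of Theorem \ref{thm:main}}\label{sec:reform}

Fix a decomposition $a$. For $j\in F$ and $k\in A_j$ we use the variable $z_k=x_k-y_j$,
and we let $K_j$ and $P_j$ act on $\cH_a$ through the variables of $A_j$. Let $\one_j$ be
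the indicator function of the set where $|z_k|\le\rho$ for all $k\in A_j$. For $i<j$ in
$F$, the truncated interaction of the two atoms is
\[
V_{ij}=\one_i\one_j\sum_{k\in A_i}\sum_{l\in A_j}I_{ij}(z_k,z_l),
\]
where, with $w=y_i-y_j$,
\begin{equation}\label{Iij}
I_{ij}(z,z')=\frac1{|w|}-\frac1{|w+z|}-\frac1{|w-z'|}+\frac1{|w+z-z'|}.
\end{equation}
The function $V_{ij}$ is bounded, and multiplication by it preserves $\cH_a$. On the
support of $J_a$ it equals the full Coulomb interaction of the atoms $i$ and $j$.

If $a$ is atomic, we further put
\[
K=\sum_jK_j,\qquad \Phi=\bigotimes_j\phi_j,\qquad V=\sum_{i<j}V_{ij},\qquad
U=\sum_{k=1}^N|\nabla\theta(z_k)|^2 .
\]
Then $K\Phi=0$, and by \eqref{gap} we have $K\ge g$ on the orthogonal complement of
$\Phi$ in $\cH_a$. We write $K^{-1}$ for the inverse on this complement. By construction,
\begin{equation}\label{model}
H-E(\infty)=K+V\quad\text{and}\quad\Lambda=U\qquad\text{on the support of }J_a .
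\end{equation}
Different atomic decompositions differ only by a relabeling of the electrons.

\begin{lemma}\label{lem:T}
For atomic $a$ we have $\lan\Phi,V\Phi\ran=0$. If $N\le R^{3/2}$, then the number
$T:=\lan V\Phi,K^{-1}V\Phi\ran\ge0$ satisfies
\[
T=\sum_{i<j}\frac{\sigma_{ij}}{r_{ij}^6}+O(S),\qquad \eps T\ls S,\qquad T\ls\eps^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:form}
Let $N\le R^{3/2}$. For every decomposition $a$ we have, on $\cH_a$,
\begin{equation}\label{Vform}
\sum_{i,j\in F,\ i<j}|V_{ij}|\ls\eps\Big(1+\sum_{j\in F}K_j\Big).
\end{equation}
If $a$ is atomic, then also
\begin{equation}\label{Uform}
U\ls\eps K+R^{-7}.
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:ions}
Assume (E'). There is $C$ such that, if $R\ge CN^{2/3}$ and $a$ is not atomic, then
\[
\lan J_a\psi,(H-E(\infty)-\Lambda)J_a\psi\ran\ge0
\]
for all antisymmetric $\psi\in H^1(\R^{3N})$.
\end{proposition}

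\begin{proof}[Proof of Theorem \ref{thm:main}]
Since (E) implies (E'), we may assume (E'). Take $C_1$ so large that the three statements
above and the last sentence of Theorem \ref{thm:upper} apply. The latter gives the upper
bound in \eqref{main}.

For the lower bound, let $\psi\in H^1(\R^{3N})$ be antisymmetric and normalized, and let
$a$ be atomic. Write
\[
\xi:=J_a\psi=\alpha\Phi+\eta,\qquad\eta\perp\Phi,\qquad
\kappa:=\lan\xi,K\xi\ran=\lan\eta,K\eta\ran\ge g\|\eta\|^2 .
\]
We know that $\lan\Phi,V\Phi\ran=0$. The Cauchy-Schwarz inequality and Lemma
\ref{lem:form} give
\[
|\lan V\Phi,\eta\ran|\le\sqrt{T\kappa},\qquad
|\lan\eta,V\eta\ran|\ls\eps\kappa,\qquad
\lan\xi,U\xi\ran\ls\eps\kappa+R^{-7}\|\xi\|^2 .
\]
We use \eqref{model} and $|\alpha|\le\|\xi\|$, and complete the square in $\sqrt\kappa$:
\begin{align*}
\lan\xi,(H-E(\infty)-\Lambda)\xi\ran
&\ge(1-C\eps)\kappa-2\|\xi\|\sqrt{T\kappa}-CR^{-7}\|\xi\|^2\\
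&\ge-\Big(\frac T{1-C\eps}+CR^{-7}\Big)\|\xi\|^2 .
\end{align*}
Since $\eps T\ls S$, the term of \eqref{IMS} belonging to $a$ is at least
$-(T+CS)\|J_a\psi\|^2$. By Proposition \ref{prop:ions}, the same is true when $a$ is not
atomic. Summing over $a$ and using $\sum_a\|J_a\psi\|^2=1$, we obtain $W(y)\ge-T-CS$.
The formula for $T$ in Lemma \ref{lem:T} finishes the proof.
\end{proof}

\section{Proof of Lemmas \ref{lem:T} and \ref{lem:form}}\label{sec:lemmas}

Both proofs use the dipole expansion. Let $|z|,|z'|\le\rho$. By \eqref{Iij},
\[
I_{ij}(z,z')=\int_0^1\!\!\int_0^1\partial_s\partial_t\,\frac1{|w+sz-tz'|}\,ds\,dt .
\]
The points $w+sz-tz'$ lie in the ball of radius $r_{ij}/2$ about $w$. There the second
and third derivatives of $|\cdot|^{-1}$ are $O(r_{ij}^{-3})$ and $O(r_{ij}^{-4})$,
respectively. Bounding the integrand, and comparing it with its value at $s=t=0$, we get
with $v=w/r_{ij}$
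\begin{equation}\label{dipole}
|I_{ij}(z,z')|\ls\frac{|z|^2+|z'|^2}{r_{ij}^3},\qquad
\Big|I_{ij}(z,z')-\frac{z\cdot z'-3(z\cdot v)(z'\cdot v)}{r_{ij}^3}\Big|
\ls\frac{(|z|+|z'|)^3}{r_{ij}^4}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:T}}

For $|z'|\le\rho$, the function $I_{ij}(\cdot,z')$ is harmonic near the ball $|z|\le\rho$
and vanishes at the origin. By the mean value property (Newton's theorem), its integral
against any rotation invariant finite measure on this ball is zero. The marginals of
$\one_i|\phi_i|^2$ in the variables $z_k$ are such measures. Hence $P_iV_{ij}P_i=0$, and
in the same way $P_jV_{ij}P_j=0$. It follows that $V_{ij}\Phi$ lies in the range of the
projection
\[
(1-P_i)(1-P_j)\prod_{m\ne i,j}P_m .
\]
These ranges are orthogonal to $\Phi$ and to each other. Each of them reduces $K$, which
acts there as $K_i+K_j$. Therefore $\lan\Phi,V\Phi\ran=0$ and
\begin{equation}\label{pairs}
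T=\sum_{i<j}\big\lan V_{ij}\,\phi_i\otimes\phi_j,\;
(K_i+K_j)^{-1}V_{ij}\,\phi_i\otimes\phi_j\big\ran .
\end{equation}
From \eqref{dipole} and the exponential decay of the ground states,
\[
\big\|(V_{ij}-r_{ij}^{-3}f_{ij,v})\,\phi_i\otimes\phi_j\big\|
\ls r_{ij}^{-4}+e^{-c\rho}r_{ij}^{-3},
\]
where the last term accounts for the region $\one_i\one_j=0$. As $e^{-c\rho}\ls\eps$ and
$\|(K_i+K_j)^{-1}\|\le1/g$, the summand in \eqref{pairs} equals
$\sigma_{ij}r_{ij}^{-6}+O(r_{ij}^{-7}+\eps r_{ij}^{-6})$.

Now let $N\le R^{3/2}$. For every $r>0$ we have $\eps r^{-6}\le r^{-7}+\eps^7$, as one
sees by distinguishing $\eps\le1/r$ from $\eps>1/r$. Hence
\[
\eps\sum_{i<j}r_{ij}^{-6}\le S+M^2\eps^7\le S+R^{-15/2}(\ln R)^7\ls S .
\]
This proves the formula for $T$. Since $T\ls\sum_{i<j}r_{ij}^{-6}$, it also proves
$\eps T\ls S$. Finally, $T\ls M^2R^{-6}\le R^{-3}\le\eps^2$. \qed

\subsection{Proof of Lemma \ref{lem:form}}

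Let $j\in F$, and let $b\ge0$ be a bounded function of the variables of $A_j$. For
$\xi\in\cH_a$ we have
$\|\sqrt b\,\xi\|^2\le2\|\sqrt b\,P_j\xi\|^2+2\|\sqrt b\,(1-P_j)\xi\|^2$. By \eqref{gap},
this gives
\begin{equation}\label{key}
b\le2\lan\phi_j,b\,\phi_j\ran+\frac2g\,\|b\|_\infty K_j .
\end{equation}

Take first $b_j=\one_j\sum_{k\in A_j}|z_k|^2$. Then \eqref{key} yields
$b_j\ls1+\rho^2K_j$, while \eqref{dipole} yields $|V_{ij}|\ls r_{ij}^{-3}(b_i+b_j)$. By
\eqref{packing},
\[
\sum_{i,j\in F,\ i<j}|V_{ij}|\ls\frac{\ln M}{R^3}\sum_{j\in F}b_j
\ls\frac{\ln M}{R^3}\Big(M+\rho^2\sum_{j\in F}K_j\Big).
\]
This is \eqref{Vform}, because $M\le R^{3/2}=\rho^2$.

Next take $b=\sum_{k\in A_j}|\nabla\theta(z_k)|^2$. It is $O(\rho^{-2})$, and it vanishes
unless some $|z_k|\ge\rho/2$. So \eqref{key} and the decay of $\phi_j$ yield
$b\ls e^{-c\rho}+\rho^{-2}K_j$. Summing over $j$ gives \eqref{Uform}, because
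$\rho^{-2}\le\eps$ and $Me^{-c\rho}\ls R^{-7}$. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Choose $C_3$ so that $R$ is large and $N\le R^3$. Fix an atomic decomposition $a$, write
$J=J_a=\prod_k\cos\theta(z_k)$, and let $\xi\in\cH_a\cap H^2(\R^{3N})$, which is the
domain of $K$. Up to a nonzero factor, the antisymmetrization of $J\xi$ is a signed sum
of relabeled copies of $J\xi$, one for each atomic decomposition. The copies have
disjoint supports, and $H$ is local and commutes with permutations. So antisymmetrization
does not change the Rayleigh quotient of $J\xi$. By \eqref{model}, an integration by
parts, and $|\nabla J|^2\le U$, we obtain
\begin{equation}\label{test}
W(y)\|J\xi\|^2\le\lan J\xi,(K+V)J\xi\ran
\le\re\lan J^2\xi,(K+V)\xi\ran+\lan\xi,U\xi\ran .
\end{equation}
Unless some $|z_k|\ge\rho/2$, we have $J=1$ and $U=0$. Thus $\|(1-J^2)\Phi\|^2$ and
$\lan\Phi,U\Phi\ran$ are $O(Ne^{-c\rho})$. Since $\|V\|_\infty\ls N^2$ and $N\le R^3$, it
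follows that
\begin{equation}\label{tail}
(1+\|V\|_\infty)\,\|(1-J^2)\Phi\|+\lan\Phi,U\Phi\ran\ls R^{-7}.
\end{equation}
In particular $\|J\Phi-\Phi\|\ls R^{-7}$, as $0\le1-J\le1-J^2$.

\emph{The case $N\le R^{3/2}$.} Take $\xi=\Phi-u$ with $u=K^{-1}V\Phi$. Then
\[
(K+V)\xi=-Vu,\qquad
\lan\xi,K\xi\ran=\lan u,Ku\ran=\lan\Phi,Vu\ran=T,\qquad
\|u\|^2\ls T\ls\eps^2 .
\]
Therefore the right-hand side of \eqref{test} equals
\[
-T+\re\lan(1-J^2)\Phi,Vu\ran+\lan u,J^2Vu\ran+\lan\xi,U\xi\ran .
\]
The last three terms are $O(\eps T+R^{-7})$, by \eqref{tail}, \eqref{Vform} and
\eqref{Uform}, respectively. Moreover $\|J\xi-\Phi\|\ls\eps$, so $\|J\xi\|^2=1+O(\eps)$.
Hence $W(y)\le-T+C(\eps T+R^{-7})$. By Lemma \ref{lem:T}, this is the asserted bound
without the term $M^3/R^9$.

\emph{The case $N>R^{3/2}$} (not needed for Theorem \ref{thm:main}). Take $\xi=\Phi$.
Since $K\Phi=0$ and $\lan\Phi,V\Phi\ran=0$, the estimates \eqref{test} and \eqref{tail}
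give $W(y)\ls R^{-7}\le S$. On the other hand, \eqref{packing} and $R^3<Z^2M^2$ give
$\sum_{i<j}\sigma_{ij}r_{ij}^{-6}\ls M/R^6\ls M^3/R^9$. The sum of these two inequalities
is the claim. \qed

\section{Proof of Proposition \ref{prop:ions}}\label{sec:ions}

\subsection{The energy of separated ions}

Call $n\in\mathbb Z^M$ \emph{admissible} if $n_j\le Z_j$ for all $j$ and $\sum_jn_j\ge0$.
The charges of any decomposition form an admissible vector. Put
\[
|n|=\sum_j|n_j|,\qquad G(n)=\sum_j(E_{j,n_j}-E_j).
\]

\begin{lemma}\label{lem:ions}
Assume (E'). There is $\gamma>0$, depending only on $Z$, such that $G(n)\ge\gamma|n|$ for
all admissible $n$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known} there is $\delta>0$, depending only on $Z$, with
$E_{j,m+1}-E_{j,m}\ge\delta$ for $0\le m<Z_j$. So lowering a positive entry of $n$ by one
strictly lowers $G$. Doing this until $\sum_jn_j=0$ and then applying (E'), we see that
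$G(n)>0$ for every admissible $n\ne0$.

For negative ions we drop the electron repulsion. The spectrum of $-\Delta-Z_j/|z|$ below
$-\delta/2$ consists of finitely many eigenvalues, counted with multiplicity. The Pauli
principle therefore gives $E_{j,m}\ge-C-\frac\delta2(Z_j-m)$. Altogether, for some $B>0$
depending only on $Z$,
\begin{equation}\label{single}
E_{j,m}-E_j\ge\delta m\quad(0\le m\le Z_j),\qquad
E_{j,m}-E_j\ge-B-\tfrac\delta2|m|\quad(m<0).
\end{equation}

\emph{Step 1: $n$ has at most $Z$ negative entries.} The positive entries account for at
least half of $|n|$, so \eqref{single} gives $G(n)\ge\frac\delta4|n|-ZB$. This is at
least $\frac\delta8|n|$ when $|n|\ge L:=8ZB/\delta$. If $0<|n|<L$, then $G(n)$ is a sum
of fewer than $L$ numbers $E_{j,m}-E_j$ with $|m|<L$ and $Z_j\le Z$. All such sums belong
to a finite set determined by $Z$. Since $G(n)>0$, we get $G(n)\ge c\ge c|n|/L$. We set
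$\gamma=\min\{\delta/8,c/L\}$.

\emph{Step 2: $n$ has more than $Z$ negative entries.} We use induction on their number.
Pick entries of $n$ one at a time, and let $s$ be the sum of those already picked,
starting from $s=0$. Pick an unused positive entry if $s\le0$, and an unused negative
entry if $s>0$. Stop when no negative entry is left. A positive entry is available
whenever it is required: the unused entries then include a negative one, and their sum is
$\sum_jn_j-s\ge0$.

The sum $s$ never exceeds $Z$. So just before each negative entry is picked, $s$ belongs
to $\{1,\dots,Z\}$, and it takes the same value at two of these moments. The entries
picked between the two moments add up to zero, and they include some but not all of the
negative entries. Let $n'$ be obtained from $n$ by setting all other entries to zero, and
let $n''=n-n'$. Both vectors are admissible, their supports are disjoint, and each has
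fewer negative entries than $n$. Thus
$G(n)=G(n')+G(n'')\ge\gamma|n'|+\gamma|n''|=\gamma|n|$.
\end{proof}

\subsection{Conclusion of the proof}

Let $a$ be a decomposition with charges $n\ne0$. Write
\[
H=\sum_{j=1}^MH_{A_j}-\sum_{k\in A_0}\Delta_{x_k}+I_a .
\]
Here $H_{A_j}$ is the operator $H_{j,n_j}$ in the variables $x_k-y_j$, $k\in A_j$, and
$I_a$ collects all remaining Coulomb terms. On $\cH_a$ we have $H_{A_j}-E_j=K_j$ for
$j\in F$, and $H_{A_j}\ge E_{j,n_j}$ for the other $j$. So Lemma \ref{lem:ions} gives
\begin{equation}\label{ionic}
H-E(\infty)\ge\gamma|n|+\sum_{j\in F}K_j+I_a\qquad\text{on }\cH_a .
\end{equation}

We bound $I_a$ from below on the support of $J_a$. The terms coupling two neutral
clusters $i,j\in F$ add up to $V_{ij}$. Among the other terms we drop the repulsive ones.
The attractive ones are of two kinds.
\begin{itemize}
\item An electron of $A_0$ is at distance at least $\rho/2$ from its nearest nucleus
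$y_i$, and at least $r_{ij}/2$ from any other nucleus $y_j$. There are $|A_0|\le|n|$ such
electrons. By \eqref{packing}, their total attraction is at most
$C|n|(\rho^{-1}+M^{2/3}/R)$.
\item Let $i,j\ge1$ be distinct and not both in $F$. The electrons of $A_i$ are at
distance at least $r_{ij}/2$ from $y_j$, and their number is
$|A_i|\le Z+|n_i|\ls|n_i|+|n_j|$. By \eqref{packing}, the total attraction of this kind
is at most $C\sum_{i\ne j}(|n_i|+|n_j|)/r_{ij}\ls|n|M^{2/3}/R$.
\end{itemize}
We insert these bounds into \eqref{ionic}, and use \eqref{Vform} for the $V_{ij}$ and
\eqref{Lambda} for $\Lambda$. On functions in $\cH_a\cap H^1$ that vanish outside the
support of $J_a$, this yields
\[
H-E(\infty)-\Lambda\ge(1-C\eps)\sum_{j\in F}K_j
+\Big(\gamma-\frac C\rho-\frac{CM^{2/3}}R\Big)|n|-C\eps-\frac{CN}{R^{3/2}} .
\]
Since $K_j\ge0$ and $|n|\ge1$, the right-hand side is nonnegative as soon as $R/N^{2/3}$
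exceeds a constant depending only on $Z$. This proves Proposition \ref{prop:ions}, and
with it Theorem \ref{thm:main}. \qed

\end{document}
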